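\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rk}{\begin{quote}{\bf Remark} --}{\end{quote}}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\different}{\mathfrak D}
\newcommand{\divisor}{\operatorname{div}}

\title{\bfseries A Constant Term Approach to a Good Recursive Tower
over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallouin and Perret gave a functional criterion for a set of points to split
in a recursive tower. As its main application, they proved that the tower
$y^2=\frac{x^2+x}{3x-1}$ is asymptotically good in every characteristic
$p\geq5$. We give short proofs of both theorems. For the second one, the
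splitting points come from expanding two constant terms by the binomial
theorem, and no differential equation, elliptic curve or modular curve is
needed. We then recover the exact parameters of the tower and its optimality
over~$\FF_{p^2}$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Ihara~\cite{Ihara} and Tsfasman, Vl\u{a}du\c{t} and Zink~\cite{TVZ} showed that
modular curves have many points over $\FF_{p^2}$ compared with their genus.
Since the work of Garcia and Stichtenoth~\cite{GS}, it is known that curves with
this property can be obtained by iterating a single equation. When such a
{\em recursive tower} is tame, its genus is usually easy to bound. The problem
is to find points which split at every level. For a given prime, one can simply
list them. For all primes at once, one needs a formula.

Hallouin and Perret~\cite{HP} proved that a finite set splits exactly when a
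function attached to it satisfies a functional equation. Their criterion does
not provide a solution of this equation, and the largest part of their article
is spent on one tower, $y^2=\frac{x^2+x}{3x-1}$, which they prove to be good.
Their solution is a truncation of the generating series of the numbers
$\sum_k\binom nk^2\binom{2k}k$. To check it, they use Lucas congruences for
these numbers, a hypergeometric expression of the series, and a comparison of
two differential equations. They obtain the genus by resolving singularities
level by level.

Two other approaches are known. The tower is isomorphic to Elkies' tower
$X_0(3\cdot2^n)$, see~\cite{Elkies} and~\cite[Proposition~18]{HP}, so its
goodness also follows from the theory of modular curves and of their reduction
modulo~$p$. On the other hand, Garcia, Stichtenoth and R\"uck~\cite{GSR} treated
the tower $y^2=\frac{x^2+1}{2x}$ by means of the differential equation of the
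Deuring polynomial, and Beelen and Bouw~\cite{BB} turned this into a general
method for correspondences adapted to a Fuchsian equation and for their
pull-backs\footnote{Hypergeometric functions are also applied to optimal towers
by Hasegawa~\cite{Hasegawa}, whose article we have not been able to consult.}.
These last two works are the closest to the present one, and we take from them
the idea of pulling back the Deuring polynomial. Our contribution is to write
the pull-back as a constant term, in a form which reduces the functional
equation to four small polynomial identities independent of~$p$.

\medbreak

Section~\ref{Background} fixes the vocabulary. In Section~\ref{Criterion} we
prove the functional criterion (Theorem~\ref{ThCriterion}). The gain there is
modest: we compute the same divisor as in~\cite{HP}, but looking only at its
poles removes the need for the preliminary completeness criteria.

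\medbreak

Section~\ref{Applications} deals with the two other theorems of~\cite{HP}. In
Section~\ref{NonExistence}, their non-existence theorem is proved by a pigeonhole
argument, which replaces an appeal to the uniqueness theorem of~\cite{HPgraph}.
The main simplification is in Section~\ref{Tower}, which contains the whole
proof that the tower is good (Theorem~\ref{ThGood}) and can be read directly
after the definitions. Section~\ref{Parameters} is not needed for any of the
three theorems. It gives the exact genus, the number of splitting points and
their field of definition, using for the last two some textbook facts on
supersingular elliptic curves. No result of~\cite{HP} or~\cite{HPgraph} is used
in any proof.

\section{Notation and vocabulary}\label{Background}

\subsection{Towers}

Let $f,g:X\to X_0$ be two morphisms of degree $d$ between smooth, projective,
absolutely irreducible curves over $\FF_q$. Unless otherwise stated, points and
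functions are taken over $\overline{\FF_q}$. The {\em recursive tower} attached
to $(f,g)$ consists of the curves
$$
X_n=\{(P_1,\dots,P_n)\in X^n \mid f(P_i)=g(P_{i+1})\text{ for }1\leq i<n\}.
$$
It is {\em irreducible} if every $X_n$ is. When these curves are absolutely
irreducible, let $g_n$ be the genus of the normalization $\widetilde X_n$ and
let $N_r(\widetilde X_n)$ be its number of points over $\FF_{q^r}$. The tower is
{\em asymptotically good} if $g_n\to\infty$ and if, for some $r\geq1$, the limit
$$
\lambda_r=\lim_{n\to\infty}\frac{N_r(\widetilde X_n)}{g_n}
$$
is positive. For separable $g$, this limit exists as soon as $g_n\to\infty$,
because $N_r(\widetilde X_n)/d^n$ is non-increasing and $(g_n-1)/d^n$ is
non-decreasing.

\subsection{Graphs and divisors}

Draw an edge $P\to Q$ between two points of $X$ whenever $f(P)=g(Q)$. The points
of $X_n$ are then the paths with $n$ vertices, repetitions being allowed. The
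following terms are those of~\cite{Beelen,HP}.

\begin{defi}
A finite subset $S$ of $X$ is {\bfseries complete} if it contains
$g^{-1}(f(S))$ and $f^{-1}(g(S))$. It is {\bfseries $d$-regular} if each of its
points has $d$ successors and $d$ predecessors in $S$.
\end{defi}

We identify a finite subset $S_0$ of $X_0$ with the reduced divisor it supports.
Writing $e_f$ for the ramification index, we put
$\different_f(S_0)=\sum_{P\in f^{-1}(S_0)}(e_f(P)-1)P$, and likewise for $g$.
The symbol $\sim$ means equality up to a non-zero constant factor.

\section{The functional criterion}\label{Criterion}

\begin{theo}[{\cite[Theorem~9]{HP}}]\label{ThCriterion}
Let $S_0$ and $T_0$ be finite subsets of $X_0$ such that
$f^{-1}(S_0)=g^{-1}(S_0)$ and $g$ is unramified above $T_0$. Let $a,b,s,t$ be
positive integers, and let $\rho$ and $\varphi$ be functions on $X$ and $X_0$
with
$$
\divisor(\rho)=b\bigl(\different_f(S_0)-\different_g(S_0)\bigr),
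\qquad
\divisor(\varphi)=a(sT_0-tS_0).
$$
Then the three conditions below are equivalent:
\begin{enumerate}
\item[(i)] $\rho^{ta}\,(\varphi\circ f)^b\sim(\varphi\circ g)^b$;
\item[(ii)] $g^{-1}(T_0)\subset f^{-1}(T_0)$;
\item[(iii)] $f^{-1}(T_0)$ is $d$-regular.
\end{enumerate}
\end{theo}

\begin{rk}
The statement in~\cite{HP} is the equivalence of (i) and (iii), with $a$ and $b$
the orders of the two divisor classes. If $\rho$ and $\varphi$ are defined over
$\FF_q$, then so is the constant in (i).
\end{rk}

\begin{proof}
The sums $\different_f(S_0)$ and $\different_g(S_0)$ run over the same set, so
their difference is $f^*S_0-g^*S_0$. The quotient of the two sides of (i)
therefore has divisor
$$
abs\,(f^*T_0-g^*T_0).
$$
This quotient is constant if and only if it has no pole. As $g^*T_0$ is reduced,
that is condition (ii).

Every point of $T=f^{-1}(T_0)$ has $d$ successors in $X$, and together these
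successors form $g^{-1}(T_0)$. So (ii) says that every point of $T$ has $d$
successors in $T$. In that case $T$ carries $d\,\sharp T$ edges, and since no
point has more than $d$ predecessors, every point of $T$ has exactly $d$
predecessors in $T$. Hence (ii) is equivalent to (iii).
\end{proof}

\section{Applications}\label{Applications}

\subsection{Towers without a splitting set}\label{NonExistence}

\begin{theo}[{\cite[Theorem~10]{HP}}]\label{ThNon}
Assume that $d\geq2$ and that the tower is irreducible. Let $S$ be a non-empty
finite complete set such that $\different_f(S_0)=\different_g(S_0)$, where
$S_0=f(S)=g(S)$. Then every non-empty finite $d$-regular set meets $S$.
\end{theo}

\begin{rk}
The invariant function $\psi$ below comes from~\cite{HP}. See
Bella\"iche~\cite{Bellaiche} for a general study of correspondences having such
a function.
\end{rk}

\begin{proof}
Let $T$ be a non-empty finite $d$-regular set disjoint from $S$, and put
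$T_0=f(T)$. Completeness gives $S=f^{-1}(S_0)=g^{-1}(S_0)$, so $T_0$ is disjoint
from $S_0$. Regularity shows that $g$ is unramified above $T_0$ and that
$g^{-1}(T_0)\subset T\subset f^{-1}(T_0)$. Divisor classes of degree zero over
$\overline{\FF_q}$ have finite order, so Theorem~\ref{ThCriterion} applies with
$\rho=1$, $b=1$, $s=\sharp S_0$, $t=\sharp T_0$ and a non-constant $\varphi$. It
gives $\varphi\circ f\sim\varphi\circ g$. The constant is a root of unity, so
after replacing $\varphi$ by a power, $\varphi\circ f$ and $\varphi\circ g$ are
the same function $\psi$.

Now $\psi$ is constant along paths. For $n>\deg\psi$, every point of $X_n$ thus
has two equal coordinates. By irreducibility, there are fixed $i<j$ such that
$P_i=P_j$ on the whole of $X_n$. But in building a path inside $T$, we have
$d\geq2$ choices for $P_j$ once $P_1,\dots,P_{j-1}$ are chosen. This is a
contradiction.
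\end{proof}

\subsection{Goodness of the tower
\texorpdfstring{$y^2=\frac{x^2+x}{3x-1}$}{of Hallouin and Perret}}\label{Tower}

From now on, $q=p\geq5$ is prime, $X=X_0=\PP^1$, and
$$
f(x)=\frac{x^2+x}{3x-1},\qquad g(y)=y^2.
$$
Since $f(x)-1=\frac{(x-1)^2}{3x-1}$ and $9f(x)-1=\frac{(3x+1)^2}{3x-1}$, the sets
$$
S=\{0,\pm1,\pm\tfrac13,\infty\},\qquad S_0=\{0,1,\tfrac19,\infty\}
$$
satisfy $S=f^{-1}(S_0)=g^{-1}(S_0)$.

\begin{theo}[{\cite[Theorem~11]{HP}}]\label{ThGood}
For every prime $p\geq5$, the tower over $\FF_p$ defined by
$x_{n+1}^2=\frac{x_n^2+x_n}{3x_n-1}$ is asymptotically good.
\end{theo}

\begin{proof}
Propositions~\ref{Genus} and~\ref{Points} below give $g_n<2^n$ and
$N_r(\widetilde X_n)\geq2^{n-1}$ for some fixed $r$. The second inequality forces
$g_n\to\infty$ by the Hasse--Weil bound, and the two together give
$\lambda_r\geq\frac12$.
\end{proof}

\subsubsection{Bounding the genus}

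This step is the standard one for tame towers; compare~\cite[Section~3]{BB}.

\begin{prop}\label{Genus}
The curve $X_n$ is absolutely irreducible, the function $x_1$ has degree
$2^{n-1}$ on it, and $g_n<2^n$.
\end{prop}

\begin{proof}
Put $K_n=\overline{\FF_p}(x_1,\dots,x_n)$. Suppose that $x_n$ is a uniformizer at
some place of $K_n$, as is the case for $n=1$. Since $f$ has a simple zero at
$0$, the equation $x_{n+1}^2=f(x_n)$ is Eisenstein there. Thus
$[K_{n+1}:K_n]=2$, and $x_{n+1}$ is a uniformizer at the place above. As
$X_{n+1}\to X_n$ is finite and flat, being a base change of $g$, the first two
claims follow by induction.

A place of $K_i$ can ramify in $K_{i+1}$ only if $f(x_i)$ takes the value $0$ or
$\infty$ there, and then $x_i\in S$. Predecessors of points of $S$ lie in $S$, so
$x_1\in S$. Hence $K_n/K_1$ is unramified outside the six points of $S$. It is
tame, since its ramification indices are powers of $2$. If $c_n\geq6$ is the
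number of places above $S$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g_n-2=-2\cdot2^{n-1}+(6\cdot2^{n-1}-c_n)=2^{n+1}-c_n,
\end{equation}
whence $g_n<2^n$.
\end{proof}

\subsubsection{Producing the splitting set}

Put $m=\frac{p-1}2$, and define two polynomials over $\FF_p$ by
$$
D(a,b)=\sum_{k=0}^m\binom mk^2a^{m-k}b^k,
\qquad
C(u,v)=\text{constant term in $z$ of }\Bigl(u+z+\frac vz\Bigr)^m.
$$
The first is the homogeneous Deuring polynomial. The second satisfies
$C(cu,c^2v)=c^mC(u,v)$, as one sees on replacing $z$ by $cz$. Let
$$
A=(1+x)^3(1-3x)=1-6x^2-8x^3-3x^4,\qquad B=-16x^3,
$$
and let $T\subset\overline{\FF_p}$ be the set of roots of $D(A,B)\in\FF_p[x]$.

\begin{prop}\label{Points}
The set $T$ is finite, non-empty and disjoint from $S$, and each of its points
has two successors in $T$. If $T\subset\FF_{p^r}$, then
$N_r(\widetilde X_n)\geq2^{n-1}\,\sharp T$.
\end{prop}

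\begin{proof}
Put $u(t)=1-6t-3t^2$, $v(t)=16t^3$ and $H(t)=C(u(t),v(t))$. We have the four
identities
\begin{align*}
A-B/2&=1-6x^2-3x^4=u(x^2),\\
B^2/16&=16x^6=v(x^2),\\
A+B&=1-6x^2-24x^3-3x^4=(3x-1)^2\,u(f(x)),\\
AB&=16x^3(1+x)^3(3x-1)=(3x-1)^4\,v(f(x)).
\end{align*}
Lemma~\ref{Landen} below, with the homogeneity of $C$, turns them into
\begin{equation}\label{FE}
H(x^2)=D(A,B)=(3x-1)^{p-1}H(f(x)).
\end{equation}

Since $\deg A=4>\deg B$, the polynomial $D(A,B)$ has degree $4m$, so $T$ is
finite and non-empty. At each of $0$, $-1$, $\frac13$, exactly one of $A$ and $B$
vanishes, so $D(A,B)$ does not. By~\eqref{FE} we have $T=-T$, and therefore
$T\cap S=\emptyset$.

Let $x\in T$ and $y^2=f(x)$. As $x\neq\frac13$, the second equality
in~\eqref{FE} gives $H(y^2)=0$. The first one then gives $\pm y\in T$, and these
two points are distinct because $0\notin T$.

Finally, let $T\subset\FF_{p^r}$. By Hensel's lemma, a rational place of
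$\FF_{p^r}(X_n)$ at which $x_n\in T$ splits into two rational places of
$\FF_{p^r}(X_{n+1})$ at which $x_{n+1}\in T$. The bound follows by induction.
\end{proof}

\begin{lem}\label{Landen}
In $\FF_p[a,b]$, one has $\;C(a-b/2,\,b^2/16)=D(a,b)=C(a+b,\,ab)$.
\end{lem}

\begin{rk}
This identity is classical. It is Landen's transformation modulo $p$, and the two
expansions below are in substance two standard expansions of the Legendre
polynomial of degree $m$; see~\cite{BM} for the link between Legendre polynomials
and Hasse invariants. It gives $D(x^4,1)=D((x^2+1)^2,4x^2)$, which is the
functional equation of~\cite{GSR}.
\end{rk}

\begin{proof}
We have $a+b+z+\frac{ab}z=(a+z)\bigl(1+\frac bz\bigr)$, and the constant term of
$(a+z)^m\bigl(1+\frac bz\bigr)^m$ is $D(a,b)$. This is the second equality.

For the first, replace $z$ by $bz/4$, which does not change constant terms. Then
$a-\frac b2+z+\frac{b^2}{16z}$ becomes $a+\frac b4\cdot\frac{(z-1)^2}z$, whose
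$m$-th power has constant term
$$
\sum_{k=0}^m\binom mk a^{m-k}b^k\Bigl(-\frac14\Bigr)^k\binom{2k}k .
$$
Since $m=-\frac12$ in $\FF_p$, we have
$\bigl(-\frac14\bigr)^k\binom{2k}k=\binom{-1/2}k=\binom mk$ for $0\leq k\leq m$.
So this sum is $D(a,b)$ too.
\end{proof}

The proof of Theorem~\ref{ThGood} is now complete.

\begin{rk}
For $p=5$ one finds $H=u^2+2v=1+3t+3t^3+4t^4$, and for $p=7$ one finds
$H=u^3+6uv=1+3t+t^2+2t^3+2t^4+5t^5+t^6$. Up to sign, these are the polynomials
found by computer in~\cite{HP}. The choice of $u$ and $v$ is explained by
Section~\ref{Field}: they are the coefficients of the classical family of
elliptic curves with a point of order $6$.
\end{rk}

\subsection{Exact parameters of the tower}\label{Parameters}

We now recover the numerical statements which accompany Theorem~\ref{ThGood}
in~\cite{HP}, namely Propositions~12 and~14 and the optimality in Proposition~18.

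\subsubsection{The genus sequence}

\begin{prop}
For $n\geq1$, one has
$g_n=2^n+1-\bigl(2+(n\bmod2)\bigr)2^{\lfloor n/2\rfloor}$.
\end{prop}

\begin{proof}
We compute $c_n$ in~\eqref{RH}. The graph on $S$ has two components,
$1\to-1\to0$ and $-\frac13\to\frac13\to\infty$, each with a loop at both ends.
The ramification of $f$ and $g$ is the same on both, so it is enough to count
places over the first. Every $x_i$ has degree $2^{n-1}$ on $X_n$, because
$f(x_i)=g(x_{i+1})$ and $\deg f=\deg g$.

Along the edges $1\to\pm1$, the map $f$ is ramified at the source and $g$ is
unramified at the target. The opposite holds along $-1\to0$ and $0\to0$. Let
$i+j=n-1$ with $i,j\geq0$. It follows that, over $\overline{\FF_p}(x_{i+1})$, the
field $\overline{\FF_p}(x_1,\dots,x_{i+1})$ of degree $2^i$ is totally ramified
at $1$ and $-1$, and the field $\overline{\FF_p}(x_{i+1},\dots,x_n)$ of degree
$2^j$ is totally ramified at $-1$ and $0$.

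In particular, each of the constant paths at $1$ and at $0$ carries one place of
$K_n$. Every other path passes exactly once through $-1$. In a compositum of tame
extensions, the ramification index is the least common multiple of those of the
factors (Abhyankar's lemma, \cite[Theorem~3.9.1]{Stichtenoth}). So $K_n$ has
$2^{i+j}/2^{\max(i,j)}$ places at which $x_{i+1}=-1$, and
$$
\frac{c_n}2=2+\sum_{i+j=n-1}2^{\min(i,j)}
=\bigl(2+(n\bmod2)\bigr)2^{\lfloor n/2\rfloor}.
$$
Substituting in~\eqref{RH} gives the formula.
\end{proof}

\subsubsection{The size of the splitting set}

\begin{prop}\label{Size}
The set $T$ is $2$-regular and has $2(p-1)$ elements.
\end{prop}

\begin{proof}
By Proposition~\ref{Points}, $T$ carries $2\,\sharp T$ edges. No point has more
than two predecessors, so $T$ is $2$-regular.

By a result of Igusa, the polynomial $D(1,\mu)$ has $m$ distinct roots
$\mu_1,\dots,\mu_m$ \cite[Theorem~V.4.1(c)]{Silverman}. The factors of
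$D(A,B)=\prod_i(B-\mu_iA)$ are pairwise coprime, since $A$ and $B$ are coprime. A
multiple root of one factor would be a root of
$$
AB'-A'B=-48x^2(1-x^2)^2,
$$
and would lie in $T\cap S=\emptyset$. So $D(A,B)$ has $4m=2(p-1)$ distinct roots.
\end{proof}

\subsubsection{The field of definition}\label{Field}

In~\cite{HP}, the value $r=2$ is obtained only through the identification with
Elkies' modular tower. It can be read off a single elliptic curve, by the
classical argument which places supersingular invariants in $\FF_{p^2}$.
Elliptic curves serve the same purpose in~\cite{GSR}.

We use the following facts. Let $E:w^2=F(z)$ be an elliptic curve over
$\overline{\FF_p}$, with $F$ a monic cubic. If the coefficient of $z^{p-1}$ in
$F^m$ vanishes, then multiplication by $p$ on $E$ is purely inseparable
\cite[Theorems~V.4.1(a) and~V.3.1(a)]{Silverman}. It is then the $p^2$-power
Frobenius map followed by an isomorphism of Weierstrass curves, and such an
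isomorphism is affine on abscissas
\cite[Corollary~II.2.12 and Proposition~III.3.1(b)]{Silverman}. So there are
constants $\alpha,\beta$ such that
\begin{equation}\label{Frob}
z(pP)=\alpha\,z(P)^{p^2}+\beta\qquad\text{for every point $P\neq O$ of $E$.}
\end{equation}

\begin{prop}
The set $T$ is contained in $\FF_{p^2}$. Hence
$N_2(\widetilde X_n)\geq(p-1)2^n$, and the tower is optimal over $\FF_{p^2}$,
that is, $\lambda_2=p-1$.
\end{prop}

\begin{proof}
Let $t$ be a root of $H$. Its square roots lie in $T$, so $t\notin S_0$. Since
$u(t)^2-4v(t)=(1-t)^3(1-9t)$ and $v(t)=16t^3$, the equation
$$
w^2=F(z)=z^3+u(t)z^2+v(t)z
$$
defines an elliptic curve. The coefficient of $z^{p-1}$ in $F^m$ is $H(t)=0$ by
the definition of $H$, so~\eqref{Frob} holds.

The point $P_2=(0,0)$ has order $2$. The identity
$$
F(z)-\bigl((1-3t)z+8t^3\bigr)^2=(z-4t^2)^3
$$
exhibits a flex, that is, a point $P_3$ of order $3$, with abscissa $4t^2$. The
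line through $P_2$ and $P_3$ meets the curve again in a point of order $6$, with
abscissa $v(t)/(4t^2)=4t$. As $p\equiv\pm1\pmod 6$, multiplication by $p$
preserves these three abscissas, and~\eqref{Frob} gives
$$
\beta=0,\qquad t^2=\alpha\,t^{2p^2},\qquad t=\alpha\,t^{p^2}.
$$
Dividing the second equality by the third, we get $t\in\FF_{p^2}$.

Now let $x\in T$. By~\eqref{FE}, both $x^2$ and $f(x)$ are roots of $H$, so they
lie in $\FF_{p^2}$. The relation $(3f(x)-1)\,x=x^2+f(x)$ shows that
$x\in\FF_{p^2}$ if $f(x)\neq\frac13$. If $f(x)=\frac13$, it gives
$x^2=-\frac13\in\FF_p$, and again $x\in\FF_{p^2}$.

Propositions~\ref{Genus}, \ref{Points} and~\ref{Size} now give
$N_2(\widetilde X_n)\geq(p-1)2^n$ and $\lambda_2\geq p-1$. The reverse inequality
is the Drinfeld--Vl\u{a}du\c{t} bound \cite[Theorem~7.1.3]{Stichtenoth}.
\end{proof}

\end{document}
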